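\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Symmetrization of Vector Fields via Truncation]{Sobolev Inequalities for Vector Fields: Oscillation and the P\'olya--Szeg\H{o} Principle via Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gradient can be replaced by any elliptic canceling operator in the oscillation inequalities of Mart\'in, Milman and Pustylnik, in every rearrangement invariant space. We also prove a P\'olya--Szeg\H{o} principle for these operators in every such space with positive lower Boyd index. The condition on the index is necessary in general, but it is superfluous for the symmetric gradient.
\end{abstract}
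\maketitle

\section{Introduction}

According to the P\'olya--Szeg\H{o} principle, symmetrization does not increase any rearrangement invariant (r.i.) norm of the gradient. That is, if $f$ is Lipschitz with compact support in $\mathbb R^n$, $n\ge2$, then\footnote{Here $f^*$ is the decreasing rearrangement of $|f|$, $f^{**}(t)=\frac1t\int_0^tf^*$, and $f^\circ(x)=f^*(\gamma_n|x|^n)$, where $\gamma_n$ is the volume of the unit ball. We write $n'=n/(n-1)$.}
\begin{equation}\label{PS}
|\nabla f^\circ|^{**}(t)\le|\nabla f|^{**}(t),\qquad t>0.
\end{equation}
Mart\'in, Milman and Pustylnik \cite{MMP} showed that inequalities of this kind can be produced by Maz'ya's truncation method (cf.\ \cite{Ma}). Their main theorem states that the weak type Gagliardo--Nirenberg inequality self improves to
\begin{equation}\label{MMP1}
\int_0^ts^{-1/n}[f^{**}(s)-f^*(s)]\,ds\preceq\int_0^t|\nabla f|^*(s)\,ds.
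\end{equation}
This gives, for every r.i.\ space $X$ with lower Boyd index\footnote{We use r.i.\ spaces in the sense of \cite{BS} and identify them with their representations on $(0,\infty)$. The condition $\alpha_X>0$ means that $h\mapsto h(L\,\cdot)$ has norm less than one on $X$ for some $L>1$. It is equivalent to the boundedness on $X$ of $h\mapsto\int_t^\infty h(s)\frac{ds}s$. The upper index is denoted by $\beta_X$.} $\alpha_X>0$,
\begin{equation}\label{MMP2}
\|s^{-1/n}[f^{**}(s)-f^*(s)]\|_X\preceq\|\nabla f\|_X,
\end{equation}
and in particular $W_0^{1,1}\subset L^{n',1}$. Mart\'in and Milman later removed the condition on the index in (\ref{MMP2}) \cite{MM} and extended the method to metric spaces \cite{MM2}.

For vector fields one often controls only a part of the gradient, such as the symmetric gradient $\mathcal Eu=\frac12(\nabla u+\nabla u^T)$. Let $A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where $k\ge1$ and the $A_\alpha:V\to E$ are linear maps between Euclidean spaces, and put $A(\xi)=\sum\xi^\alpha A_\alpha$. The operator $A$ is \emph{elliptic} if $A(\xi)$ is injective for all $\xi\in\mathbb R^n\setminus\{0\}$, and \emph{canceling} if $\bigcap_{\xi\ne0}A(\xi)V=\{0\}$. Following work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite[Theorem 1.3]{VS} proved that $\|D^{k-1}u\|_{L^{n'}}\preceq\|Au\|_{L^1}$ holds on $C_0^\infty(\mathbb R^n,V)$ if and only if $A$ is elliptic and canceling. For these operators Stolyarov \cite{Sto} obtained
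\begin{equation}\label{Sto}
\|D^{k-1}u\|_{L^{n',1}}\preceq\|Au\|_{L^1},\qquad u\in C_0^\infty(\mathbb R^n,V)
\end{equation}
(for $\mathcal E$ see \cite{SV}). Breit, Cianchi and Spector \cite{BCS} then showed that, for $k<n$, they admit the same embeddings between r.i.\ spaces as $D^k$ does (for $\mathcal E$ see \cite{BC}).

These embeddings bound the size of a rearrangement, whereas (\ref{PS})--(\ref{MMP2}) bound its derivative and its increments. If $0<\alpha_X\le\beta_X<1$, the finer information passes to $A$ through Korn's inequality $\|D^ku\|_X\preceq\|Au\|_X$. But already for $\mathcal E$ Korn's inequality fails in $L^1$, $L\log L$ and $L^\infty$ (cf.\ \cite{Or}, \cite{BD}). Moreover, cutting $u$ at a level destroys the bound on $Au$, and the left hand sides of (\ref{PS})--(\ref{MMP2}) are not sublinear, so the usual interpolation does not apply. The results of \cite{BC} and \cite{BCS} were accordingly obtained without symmetrization.

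We shall show that the symmetrization inequalities nevertheless remain true. Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\ge2$ and let $A$ be a homogeneous operator of order $k\ge1$. For $u\in C_0^\infty(\mathbb R^n,V)$ write $f=|D^{k-1}u|$. Then each of the following statements, required for all such $u$ and all $t>0$, holds if and only if $A$ is elliptic and canceling.
\begin{enumerate}
\item[(i)] $\|f\|_{L^{n'}}\preceq\|Au\|_{L^1}$.
\item[(ii)]
\begin{equation}\label{osc}
\int_0^ts^{-1/n}[f^{**}(s)-f^*(s)]\,ds\preceq\int_0^t|Au|^*(s)\,ds.
\end{equation}
\item[(iii)] For every r.i.\ space $X$,
\begin{equation}\label{oscX}
\|s^{-1/n}[f^{**}(s)-f^*(s)]\|_X\preceq\|Au\|_X.
\end{equation}
\item[(iv)]
\begin{equation}\label{PSA}
|\nabla f^\circ|^{**}(t)\preceq|Au|^{**}(t)+\int_t^\infty|Au|^*(s)\frac{ds}s.
\end{equation}
\item[(v)] For every r.i.\ space $X$ with $\alpha_X>0$,
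\begin{equation}\label{PSX}
\|\nabla f^\circ\|_X\preceq\|Au\|_X.
\end{equation}
\item[(vi)] $\|f\|_{L^{n',1}}\preceq\|Au\|_{L^1}$.
\end{enumerate}
\end{theorem}

Statements (i) and (vi) are the results of \cite{VS} and \cite{Sto}, and we use both. To our knowledge (ii)--(v) are new, even for $\mathcal E$. For $A=\nabla$ we recover, up to constants, the inequalities in the main theorem of \cite{MMP}.\footnote{The weak type inequality from which \cite{MMP} starts cannot be added to the list: by (\ref{rep}) below it holds for every elliptic operator.} For $k=1$, (iii) implies the embeddings of \cite{BCS} (cf.\ Remark \ref{rem}). It also applies to spaces such as $L^\infty(\mathbb R^n)$, for which there is no r.i.\ target at all.

In view of (\ref{PS}) and (iii), one might expect the condition $\alpha_X>0$ in (v) to be removable. We prove that it is not. In every dimension $n\ge2$ there is a first order elliptic canceling operator for which (\ref{PSX}) holds \emph{if and only if} $\alpha_X>0$ (Theorem \ref{bad}). On the other hand, for the symmetric gradient, its trace free part and the canceling Hodge systems we obtain the full principle
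\begin{equation}\label{full}
|\nabla f^\circ|^{**}(t)\preceq|Au|^{**}(t),\qquad t>0
\end{equation}
(Theorem \ref{good}). For first order elliptic canceling operators in the plane, these results decide (\ref{PSX}) for every $X$ (Corollary \ref{plane}). For $n\ge3$ or $k\ge2$ we do not classify the operators that satisfy (\ref{full}), and we do not consider best constants.

Section \ref{s2} contains the truncation argument, Section \ref{s3} completes the proof of Theorem \ref{main}, and Section \ref{s4} treats the spaces with $\alpha_X=0$.

We write $a\preceq b$, or $b\succeq a$, for $a\le Cb$, where $C$ depends only on $n$ and $A$. In (\ref{PSX}) it may also depend on $X$. We put $\mu_f(\lambda)=|\{|f|>\lambda\}|$ and use the norm $\|f\|_{L^{n',1}}=\int_0^\infty\mu_f(\lambda)^{1/n'}d\lambda$.

\section{Symmetrization of Vector Fields by Truncation}\label{s2}

In this section $A$ is elliptic and canceling. We begin by expressing the gradient of $f^\circ$ in terms of level sets.

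\begin{lemma}\label{levels}
If $f\ge0$ is Lipschitz with compact support, then
\[
\int_0^t|\nabla f^\circ|^*(s)\,ds=n\gamma_n^{1/n}\sup_\Lambda\int_\Lambda\mu_f(\lambda)^{1/n'}d\lambda,
\]
where $\Lambda$ runs over the Borel subsets of $(0,\infty)$ with $|\{f\in\Lambda\}|\le t$.
\end{lemma}

\begin{proof}
The function $f^\circ$ is Lipschitz, $|\{f^\circ\in\Lambda\}|=|\{f\in\Lambda\}|$, and the coarea formula gives
\[
\int_{\{f^\circ\in\Lambda\}}|\nabla f^\circ|=n\gamma_n^{1/n}\int_\Lambda\mu_f^{1/n'}.
\]
This proves one inequality. Since $|\nabla f^\circ|$ is radial, $\int_0^t|\nabla f^\circ|^*$ is the supremum of $\int_S|\nabla f^\circ|$ over compact radial sets $S$, with $|S|\le t$, on which $\nabla f^\circ$ exists and does not vanish. A value that a monotone function takes with nonzero derivative is taken only once. Hence $S=\{f^\circ\in\Lambda\}$ with $\Lambda=f^\circ(S)\subset(0,\infty)$.
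\end{proof}

Next we recall some standard consequences of ellipticity (cf.\ \cite[Section 7.1]{Ho}, \cite{St}, \cite{St2}). Applying the left inverse $(A(\xi)^*A(\xi))^{-1}A(\xi)^*$ on the Fourier side, we find that for $u\in C_0^k(\mathbb R^n,V)$ and $v=D^{k-1}u$,
\begin{equation}\label{rep}
v=K*Au,\qquad \nabla v=\mathcal T(Au).
\end{equation}
The kernel $K$ is smooth away from the origin and homogeneous of degree $1-n$. The operator $\mathcal T$ has a smooth multiplier, homogeneous of degree $0$. Thus $\mathcal T$ and its adjoint are bounded on $L^2$ and of weak type $(1,1)$, and $\|\nabla v\|_{BMO}\preceq\|Au\|_{L^\infty}$. Splitting the integral at $|y|=2|h|$ shows that $\int|K(y+h)+K(y-h)-2K(y)|\,dy\preceq|h|$, whence
\begin{equation}\label{zyg}
|v(x+h)+v(x-h)-2v(x)|\preceq|h|\,\|Au\|_{L^\infty}.
\end{equation}

Fix a smooth $\varphi\ge0$, supported in the unit cube, with $\int\varphi=1$. Given a cube $Q$, let $\varphi_Q$ be the copy of $\varphi$ on $Q$ with integral one. Let $P_Q$ be the unique polynomial of degree at most $k$ such that
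\begin{equation}\label{mom}
\int\varphi_Q\,D^j(u-P_Q)=0,\qquad0\le j\le k.
\end{equation}
We denote by $M$ the uncentered Hardy--Littlewood maximal operator.

\begin{lemma}\label{local}
Let $u\in C_0^\infty(\mathbb R^n,V)$ and $\kappa\ge2$. Let $Q$ be a cube of side $r$ such that $M(Au)\le\tau$ at some point of $\kappa Q$. Then, with constants depending also on $\kappa$,
\begin{gather}
|AP_Q|\preceq\tau,\qquad\int_{\kappa Q}|D^j(u-P_Q)|\preceq\tau r^{k-j}|Q|\quad(0\le j<k),\label{loc1}\\
\|\chi_QD^{k-1}(u-P_Q)\|_{L^{n',1}}\preceq\tau|Q|.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{mom}), $AP_Q$ is the constant $\int\varphi_QAu$, which gives the first bound. Write $v=D^{k-1}u=v_1+v_2$, with $v_1=K*(\chi_{2\kappa Q}Au)$, and let $x_Q$ be the center of $Q$. Then
\begin{gather*}
\int_{\kappa Q}|v_1|\preceq r\int_{2\kappa Q}|Au|\preceq\tau r|Q|,\\
\sup_{\kappa Q}|D^2v_2|\preceq\int_{\mathbb R^n\setminus2\kappa Q}\frac{|Au(y)|}{|y-x_Q|^{n+1}}\,dy\preceq\frac\tau r.
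\end{gather*}
So there is an affine map $\ell$ with $\int_{\kappa Q}|v-\ell|\preceq\tau r|Q|$. By (\ref{mom}), the affine map $D^{k-1}P_Q-\ell$ has $\varphi_Q$-mean $\int\varphi_Q(v-\ell)$ and gradient $-\int(v-\ell)\otimes\nabla\varphi_Q$. It is therefore $O(\tau r)$ on $\kappa Q$. This proves (\ref{loc1}) for $j=k-1$. Smaller $j$ follow from (\ref{mom}) and Poincar\'e's inequality.

Now take $\eta\in C_0^\infty(2Q)$ with $\eta=1$ on $Q$ and $|D^j\eta|\preceq r^{-j}$ for $j\le k$. Applying (\ref{Sto}) to $\eta(u-P_Q)$, we bound the left hand side of (\ref{loc2}) by a multiple of
\[
\int_{2Q}|Au-AP_Q|+\sum_{j<k}r^{j-k}\int_{2Q}|D^j(u-P_Q)|\preceq\tau|Q|.\qedhere
\]
\end{proof}

\subsection{The Truncation}

We modify $u$ where $M(Au)$ is large. The construction, and part (a) below, follow the Lipschitz truncation of Acerbi and Fusco \cite{AF} in its Whitney form, which was adapted to $\mathcal E$ in \cite{BC}. What makes it useful for symmetrization is the level by level comparison in part (b).

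\begin{lemma}\label{trunc}
Let $u\in C_0^\infty(\mathbb R^n,V)$, $t>0$ and $\tau=|Au|^{**}(t)$. There exist a set $\Omega$ with $|\Omega|\le t$, a field $w\in C_0^k(\mathbb R^n,V)$ and a function $R\ge0$ such that
\begin{enumerate}
\item[(a)] $\|Aw\|_{L^\infty}\preceq\tau$, and $D^jw=D^ju$ outside $\Omega$ for $0\le j\le k$;
\item[(b)] the functions $f=|D^{k-1}u|$ and $g=|D^{k-1}w|$ satisfy
\[
\mu_f(\lambda)^{1/n'}\preceq\mu_g(\lambda)^{1/n'}+R(\lambda)\quad(\lambda>0),\qquad\int_0^\infty R(\lambda)\,d\lambda\preceq\tau t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau=0$ then $u=0$, so let $\tau>0$. We have $(M(Au))^*(t)\le c_n\tau$ (cf.\ \cite[Chapter 3]{BS}). Hence the bounded open set $\Omega=\{M(Au)>c_n\tau\}$ has measure at most $t$.

Let $Q_i$ be the closed Whitney cubes of $\Omega$, with sides $r_i$ (cf.\ \cite[Chapter VI]{St}). The cubes $Q_i^*=\frac98Q_i$ lie in $\Omega$ and have bounded overlap, and two of them have comparable sides if they meet. There are $\phi_i\in C_0^\infty(Q_i^*)$ with $\sum\phi_i=\chi_\Omega$ and $|D^j\phi_i|\preceq r_i^{-j}$ for $j\le k$. Fix $\kappa=\kappa(n)$ so that $\kappa Q_i$ meets the complement of $\Omega$ and contains every $Q_l^*$ that meets $Q_i^*$. Lemma \ref{local} then applies to $P_i=P_{Q_i}$. Define
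\[
w=u+\sum_i\phi_i(P_i-u).
\]
By (\ref{mom}), $|D^j(u-P_i)|\preceq r_i^{k+1-j}\|D^{k+1}u\|_{L^\infty}$ on $Q_i^*$ for $j\le k$. Since $r_i\to0$ and the overlap is bounded, the series converges in $C^k$. Its derivatives up to order $k$ vanish outside $\Omega$.

On $Q_i^*$ we have $w-P_i=\sum_l\phi_l(P_l-P_i)$. If $Q_l^*$ meets $Q_i^*$, then (\ref{loc1}) gives $\int_{Q_i^*}|P_l-P_i|\preceq\tau r_i^k|Q_i|$. By the equivalence of norms on polynomials of degree at most $k$,
\begin{equation}\label{close}
|D^j(w-P_i)|\le C_1\tau r_i^{k-j}\quad\text{on }Q_i^*,\qquad0\le j\le k.
\end{equation}
As $|AP_i|\preceq\tau$, we get $|Aw|\preceq\tau$ in $\Omega$. Outside $\Omega$ we have $|Aw|=|Au|\le c_n\tau$. This proves (a).

To prove (b), put $\ell_i=D^{k-1}P_i$. Let $x_i$ be a point where $|\ell_i|$ attains its maximum on $Q_i$, and set
\[
m_i=|\ell_i(x_i)|-C_1\tau r_i.
\]
Since $\ell_i$ is affine, for each $h$ one of the two numbers $|\ell_i(x_i\pm h)|$ is at least $|\ell_i(x_i)|$. By (\ref{close}), $g\ge m_i$ on at least half of the ball $B(x_i,r_i/16)\subset Q_i^*$. Consequently
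\[
\sum_{m_i>\lambda}|Q_i|\preceq\sum_i|Q_i^*\cap\{g>\lambda\}|\preceq\mu_g(\lambda).
\]
Since $f=g$ outside $\Omega$, the first inequality in (b) holds with
\[
R(\lambda)=\sum_{m_i\le\lambda}|Q_i\cap\{f>\lambda\}|^{1/n'}.
\]
On $Q_i$ we have $f-m_i\le|D^{k-1}(u-P_i)|+C_1\tau r_i$. Therefore, by (\ref{loc2}),
\[
\int_0^\infty R(\lambda)\,d\lambda\le\sum_i\|\chi_{Q_i}(f-m_i)_+\|_{L^{n',1}}\preceq\tau\sum_i|Q_i|\le\tau t.\qedhere
\]
\end{proof}

In the rest of the section we fix $t>0$ and keep the notation of Lemma \ref{trunc}. Note that $\tau t=\int_0^t|Au|^*$.

\subsection{The Integrated Oscillation Inequality}\label{s22}

We prove (\ref{osc}). Recall that $s[f^{**}(s)-f^*(s)]=\int_{f^*(s)}^\infty\mu_f(\lambda)\,d\lambda$, and that $\lambda\ge f^*(s)$ if and only if $\mu_f(\lambda)\le s$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^ts^{-1/n}[f^{**}(s)-f^*(s)]\,ds\le n\int_{f^*(t)}^\infty\mu_f(\lambda)^{1/n'}d\lambda,
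\end{equation}
with equality for $t=\infty$. By Lemma \ref{trunc}(b), it is enough to show that
\begin{equation}\label{enough}
\int_{f^*(t)}^\infty\mu_g(\lambda)^{1/n'}d\lambda\preceq\tau t.
\end{equation}
Since $f=g$ outside $\Omega$, we have $\mu_g(f^*(t))\le2t$. Let $x_0$ be a maximum point of $g$. Applying (\ref{zyg}) to $w$, we get
\[
g(x_0+h)\ge2g(x_0)-g(x_0-h)-C\tau|h|\ge g(x_0)-C\tau|h|.
\]
If $g(x_0)>f^*(t)$, it follows that $\{g>f^*(t)\}$ contains an open ball of radius $(g(x_0)-f^*(t))/(C\tau)$. Thus in all cases $g(x_0)-f^*(t)\preceq\tau t^{1/n}$. The integrand in (\ref{enough}) is at most $(2t)^{1/n'}$ and vanishes for $\lambda\ge g(x_0)$, so (\ref{enough}) follows.

\subsection{A P\'olya--Szeg\H{o} Inequality}\label{s23}

We prove (\ref{PSA}). If $|\{f\in\Lambda\}|\le t$, then $|\{g\in\Lambda\}|\le2t$. Integrating Lemma \ref{trunc}(b) over $\Lambda$ and using Lemma \ref{levels}, we obtain
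\begin{equation}\label{transfer}
\int_0^t|\nabla f^\circ|^*(s)\,ds\preceq\int_0^{2t}|\nabla g^\circ|^*(s)\,ds+\tau t.
\end{equation}
By (\ref{PS}), the integral on the right is at most $\int_0^{2t}|D^kw|^*$. By (\ref{rep}), this is the supremum of $\int Aw\cdot\mathcal T'\theta$ over fields $\theta$ with $|\theta|\le1$ and $|\{\theta\ne0\}|\le2t$, where $\mathcal T'$ is the adjoint of $\mathcal T$. The $L^2$ and weak type bounds give $|\mathcal T'\theta|^*(s)\preceq\min\{(t/s)^{1/2},t/s\}$. By Lemma \ref{trunc}(a), $|Aw|^*\preceq\tau$, and $|Aw|^*(s)\le|Au|^*(s/2)$ for $s\ge2t$. The Hardy--Littlewood inequality now yields
\begin{align*}
\int_0^{2t}|D^kw|^*(s)\,ds&\preceq\tau\int_0^{2t}(t/s)^{1/2}ds+t\int_{2t}^\infty|Au|^*(s/2)\frac{ds}s\\
&\preceq\tau t+t\int_t^\infty|Au|^*(s)\frac{ds}s.
\end{align*}
Inserting this in (\ref{transfer}) and dividing by $t$ gives (\ref{PSA}).

\section{Proof of Theorem \ref{main}}\label{s3}

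We shall use the Hardy--Littlewood--P\'olya principle: $h_1^{**}\le h_2^{**}$ implies $\|h_1\|_X\le\|h_2\|_X$ for every r.i.\ space $X$ (cf.\ \cite[Chapter 2]{BS}).

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.3]{VS}, (i) holds exactly when $A$ is elliptic and canceling. Hence Sections \ref{s22} and \ref{s23} give $(i)\to(ii)$ and $(i)\to(iv)$.

$(ii)\to(iii)$. This step is as in \cite{MM}. Let $O(s)=s^{-1/n}[f^{**}(s)-f^*(s)]$. Since $s^{1+1/n}O(s)$ is nondecreasing, (\ref{osc}) gives $O(s)\preceq\frac1s\int_s^{2s}O\preceq|Au|^{**}(s)$. Thus, if $S\subset(0,\infty)$ and $|S|\le t$,
\[
\int_SO\le\int_0^tO+t\sup_{s>t}O(s)\preceq t\,|Au|^{**}(t).
\]
This means that $O^{**}\preceq|Au|^{**}$, and (\ref{oscX}) follows.

$(iv)\to(v)$. The right hand side of (\ref{PSA}) is $h^{**}(t)$, where $h(t)=\int_t^\infty|Au|^*(s)\frac{ds}s$. So $\|\nabla f^\circ\|_X\preceq\|h\|_X$, and $\|h\|_X\preceq\|Au\|_X$ when $\alpha_X>0$.

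$(iii)\to(vi)$ and $(v)\to(vi)$. Take $X=L^1$. By (\ref{fub}) and Lemma \ref{levels}, the left hand sides of (\ref{oscX}) and (\ref{PSX}) become $n\|f\|_{L^{n',1}}$ and $n\gamma_n^{1/n}\|f\|_{L^{n',1}}$.

$(vi)\to(i)$. This follows from $L^{n',1}\subset L^{n'}$.
\end{proof}

\begin{remark}\label{rem}
We have $f^{**}(t)=\int_t^\infty s^{1/n}O(s)\frac{ds}s$. Hence (\ref{oscX}) gives $\|f\|_Y\le C\|Au\|_X$ whenever $h\mapsto\int_t^\infty s^{1/n}h(s)\frac{ds}s$ is bounded from $X$ to $Y$. For $k=1$ this is the criterion of \cite{BCS}.
\end{remark}

\begin{corollary}\label{rough}
Let $A$ be elliptic and canceling. If $u\in W^{k-1,1}(\mathbb R^n,V)$ has compact support and $Au\in L^1$, then $f^\circ\in W^{1,1}(\mathbb R^n)$ and (\ref{PSA}) holds.
\end{corollary}

\begin{proof}
Let $u_j$ be mollifications of $u$ and $f_j=|D^{k-1}u_j|$. Then $f_j^\circ\to f^\circ$ in $L^1$, the supports stay bounded, and $|Au_j|^{**}\le|Au|^{**}$. The right hand side of (\ref{PSA}) equals $\int_t^\infty|Au|^{**}(s)\frac{ds}s$, so
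\[
\int_0^t|\nabla f_j^\circ|^*\preceq t\int_t^\infty|Au|^{**}(s)\frac{ds}s=\int_1^\infty\Big(\int_0^{rt}|Au|^*\Big)\frac{dr}{r^2}.
\]
This bound tends to $0$ with $t$, so the $\nabla f_j^\circ$ are uniformly integrable. They therefore converge weakly in $L^1$ to $\nabla f^\circ$, and the bound passes to the limit.
\end{proof}

\section{The P\'olya--Szeg\H{o} Principle in r.i.\ spaces}\label{s4}

By (\ref{transfer}), the inequality (\ref{PSX}) for $X=L^\infty$ implies it for all r.i.\ spaces. We now show that the validity of this endpoint depends on the operator.

\subsection{Operators that need no condition on the index}

Let $\omega$ range over the unit sphere of the space in which $D^{k-1}u$ takes its values. We assume that there are positive definite $n\times n$ matrices $a(\omega)$ and linear maps $b(\omega):E\to\mathbb R^n$, both of class $C^1$ in $\omega$, such that for each fixed $\omega$ and all smooth $u$,
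\begin{equation}\label{scalar}
\Div\big[a(\omega)\nabla(\omega\cdot D^{k-1}u)-b(\omega)Au\big]=0.
\end{equation}
This holds with $a=I$ for the symmetric gradient, since $\Delta u=\Div(2\mathcal Eu-(\operatorname{tr}\mathcal Eu)I)$. It also holds with $a=I$ for the Hodge system $(d,d^*)$ on $j$-forms, since $-\Delta=dd^*+d^*d$. For the trace free part $\mathcal E^D$ of $\mathcal E$ it holds with
\[
a(\omega)=I+(n-2)\,\omega\otimes\omega,\qquad b(\omega)F=2F\omega+(n-2)(\omega\cdot F\omega)\omega.
\]
These three operators are elliptic and canceling when $n\ge2$, $2\le j\le n-2$ and $n\ge3$, respectively (cf.\ \cite{VS}, \cite{BCS}).

\begin{theorem}\label{good}
If $A$ is elliptic and canceling and satisfies (\ref{scalar}), then (\ref{full}) holds for all $u\in C_0^\infty(\mathbb R^n,V)$. Consequently (\ref{PSX}) holds in every r.i.\ space $X$, with a constant independent of $X$.
\end{theorem}

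We shall integrate (\ref{scalar}) over a level set. This device goes back to Maz'ya and Talenti (cf.\ \cite{Ta}, and \cite{CM} for level sets of a gradient). Here the direction $\omega$ varies from point to point, and we localize in order to absorb the resulting error.

\begin{lemma}\label{flux}
Let $A$ be as in Theorem \ref{good}, and let $u\in C_0^\infty(\mathbb R^n,V)$ satisfy $|Au|\le1$. If $\lambda>0$ is a regular value of $f$, then
\[
\mu_f(\lambda)^{1/n'}\preceq\int_{\{f=\lambda\}}\frac{d\mathcal H^{n-1}}{|\nabla f|}.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $\lambda^{-k}u(\lambda x)$, we may assume that $\lambda=1$. Put $v=D^{k-1}u$, $G=\{f>1\}$ and $\Gamma=\partial G=\{f=1\}$. We may suppose that $G\neq\emptyset$.

Call a closed cube $Q$ of the unit lattice \emph{light} if $|G\cap Q|\le1/2$, and \emph{heavy} otherwise. A \emph{border} cube is a heavy cube that shares a face with a light one. Let $Z$ be the union of the light and border cubes, and set
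\begin{gather*}
\eta=(1-\operatorname{dist}(\cdot,Z))_+,\qquad\Pi=\int_\Gamma\eta\,d\mathcal H^{n-1},\\
m=\sum_{Q\text{ light}}|G\cap Q|^{1/n'}+\#\{\text{border cubes}\}.
\end{gather*}
Then
\begin{equation}\label{iso}
|G|^{1/n'}\preceq m\preceq\Pi.
\end{equation}
For the first inequality, apply the isoperimetric inequality to the union of the heavy cubes, whose perimeter is at most $2n$ times the number of border cubes. For the second, apply the relative isoperimetric inequality to $G$ in each light cube, and in the union of each border cube with a light neighbor.

Next we claim that $\|\nabla v\|_{L^{2n}(5Q)}\preceq1$ if $Q$ is light. Since $\|\nabla v\|_{BMO}\preceq1$, the inequalities of John--Nirenberg and Poincar\'e give an affine map $\ell$ with
\[
\|\nabla v-\nabla\ell\|_{L^{2n}(5Q)}+\|v-\ell\|_{L^1(5Q)}\preceq1.
\]
As $|v|\le1$ on $Q\setminus G$, we get $\int_{Q\setminus G}|\ell|\preceq1$. Now $|Q\setminus G|\ge1/2$, while a slab of width $\delta$ meets $Q$ in measure $O(\delta)$. Hence $|\nabla\ell|\preceq\int_{Q\setminus G}|\ell|$, and the claim follows.

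A cube on which $\eta\not\equiv0$ touches $Z$. If it is heavy, it touches a border cube or a light cube. In the latter case, join the two cubes through faces by a chain of cubes having a point in common. This chain contains a border cube. Thus at most $3^nm$ heavy cubes meet $\{\eta>0\}$, and each of them lies in $5Q$ for some light $Q$. By the claim and H\"older's inequality,
\begin{equation}\label{err}
\int_{G\cap\{\eta>0\}}(1+|\nabla v|^2)\preceq\sum_{Q\cap\{\eta>0\}\ne\emptyset}|G\cap Q|^{1/n'}\preceq m\preceq\Pi.
\end{equation}

On $\overline G$ put $\omega=v/f$ and $Y=a(\omega)\nabla f-b(\omega)Au$. Note that $\partial_if=\omega\cdot\partial_iv$, and that $|\nabla\omega|\le|\nabla v|$ because $f\ge1$. By (\ref{scalar}), the only terms that survive in $\Div Y$ are those in which $\omega$ is differentiated. So $|Y|+|\Div Y|\preceq1+|\nabla v|^2$. On $\Gamma$ the inner normal is $\nu=\nabla f/|\nabla f|$, and $Y\cdot\nu\ge c|\nabla f|-C$. The divergence theorem for $\eta Y$, together with (\ref{err}), gives $\int_\Gamma\eta|\nabla f|\preceq\Pi$. Therefore
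\[
\Pi^2\le\int_\Gamma\eta|\nabla f|\int_\Gamma\frac1{|\nabla f|}\preceq\Pi\int_\Gamma\frac1{|\nabla f|},
\]
and we conclude by (\ref{iso}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
If $|Au|\le1$, then Sard's theorem, Lemma \ref{flux} and the coarea formula give $\int_\Lambda\mu_f^{1/n'}\preceq|\{f\in\Lambda\}|$ for all Borel sets $\Lambda\subset(0,\infty)$. By Lemma \ref{levels} and homogeneity, $\|\nabla f^\circ\|_{L^\infty}\preceq\|Au\|_{L^\infty}$. This bound extends to $C_0^k$ by mollification, because rearrangement preserves uniform convergence. We may therefore apply it to the field $w$ of Lemma \ref{trunc}. We get $|\nabla g^\circ|\preceq\tau$, and (\ref{transfer}) gives (\ref{full}).
\end{proof}

The proof of Corollary \ref{rough} extends (\ref{full}) to the fields considered there. In particular, if $u$ has compact support and $\mathcal Eu$ is bounded, then $|u|^\circ$ is Lipschitz, although $u$ need not be.

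\subsection{Operators for which the condition on the index is necessary}

\begin{theorem}\label{bad}
Let $A$ be elliptic and canceling, of order one. Suppose that $Aq=0$ for a homogeneous quadratic polynomial $q:\mathbb R^n\to V$ which, in some linear coordinates, depends on only two variables. Suppose also that, for some $e\in V$, the form $e\cdot q$ is positive definite in these two variables. Then (\ref{PSX}) holds in a r.i.\ space $X$ if and only if $\alpha_X>0$.
\end{theorem}

An example, for every $n\ge2$, is the operator on symmetric matrix fields
\[
(Au)_{ijl}=\partial_iu_{jl}+\partial_ju_{li}+\partial_lu_{ij}.
\]
Up to a constant, its symbol multiplies a quadratic form by the linear form $\xi$. This map is injective, and no nonzero cubic form is divisible by all nonzero linear forms. So $A$ is elliptic and canceling. If $\zeta=(-x_2,x_1,0,\dots,0)$, then $q=\zeta\otimes\zeta$ satisfies $Aq=0$ and $\operatorname{tr}q=x_1^2+x_2^2$.

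We turn to the proof. A volume preserving linear change of variables does not affect distribution functions. After rescaling $e$ and $q$, we may thus assume that $x=(z,y)\in\mathbb R^2\times\mathbb R^{n-2}$, $q=q(z)$, $|e|=1$ and $e\cdot q=|z|^2/2$. Constants may now depend on $q$.

We first work with fields that depend only on $z$. Call $U\in C_0^\infty(\mathbb R^2,V)$ \emph{admissible} if $\Gamma_U=\{e\cdot U=1\}$ is a simple closed curve on which $\nabla(e\cdot U)\ne0$. For such $U$ put
\[
\rho_U=\int_{\Gamma_U}\frac{d\mathcal H^1}{|\nabla(e\cdot U)|},\qquad p_U=\max_{\Gamma_U}|\nabla(e\cdot U)|,\qquad d_U=\max_{\Gamma_U}|AU|.
\]
We decrease $\rho_U$ by corrugating $\Gamma_U$ repeatedly, in the spirit of Nash \cite{Na}. The gain at each step is quadratic in the amplitude, while the accumulating error is cubic.

\begin{lemma}\label{step}
There are $\varepsilon_0,c_0>0$ with the following property. If $U$ is admissible and $0<\varepsilon\le\varepsilon_0$, then there is an admissible $\tilde U$ such that
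\begin{gather*}
\rho_{\tilde U}\le(1-\varepsilon^2/5)\rho_U,\qquad p_{\tilde U}\le(1+2\varepsilon^2)p_U,\qquad d_{\tilde U}\le d_U+c_0\varepsilon^3p_U,\\
\|A\tilde U\|_{L^\infty}\le\max\{\|AU\|_{L^\infty},\ d_U+c_0\varepsilon p_U\}.
\end{gather*}
The difference $\tilde U-U$ can be taken arbitrarily small in the uniform norm and supported arbitrarily close to $\Gamma_U$.
\end{lemma}

\begin{proof}
Let $z(s)$, $s\in\mathbb R/l\mathbb Z$, be an arclength parametrization of $\Gamma_U$, and let $\sigma=z'(s)$. Write $\nabla(e\cdot U)(z(s))=p(s)\nu(s)$ with $p>0$ and $|\nu|=1$. Near the curve we use the coordinates $(s,t)\mapsto z(s)+t\nu(s)$. They satisfy $\nabla t=\nu$ and $\nabla s=\sigma+O(|t|)$, and their Jacobian is $1+O(|t|)$. In terms of the second derivatives of $q$ in the directions $\sigma(s)$ and $\nu(s)$, define
\[
W(s;S,T)=q_{\sigma\sigma}\cos S-q_{\sigma\nu}T\sin S-\tfrac12q_{\nu\nu}T^2\cos S.
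\]
Then $e\cdot W=(1-T^2/2)\cos S$. The equation $Aq=0$ says that $A(\sigma)q_{\sigma\xi}+A(\nu)q_{\nu\xi}=0$ for every direction $\xi$. Hence
\begin{equation}\label{AW}
A(\sigma)\partial_SW+A(\nu)\partial_TW=\tfrac12T^2\sin S\,A(\sigma)q_{\nu\nu}.
\end{equation}
Fix $\beta\in C_0^\infty(-2,2)$ with $\beta=1$ on $[-1,1]$. For large $N\in(2\pi/l)\mathbb N$ let
\[
\tilde U=U+\frac{\varepsilon p(s)}N\beta(T)W(s;S,T),\qquad S=Ns,\quad T=Nt.
\]
The terms $O(1/N)$ below may depend on $U$ and $\varepsilon$. In the strip $|T|\le2$ we have
\begin{equation}\label{AU}
|A\tilde U|\le d_U+\varepsilon p_U\big|(A(\sigma)\partial_S+A(\nu)\partial_T)(\beta W)\big|+O(1/N).
\end{equation}
For large $N$ this gives the bound for $\|A\tilde U\|_{L^\infty}$.

Put $\phi=e\cdot\tilde U$ and $h(S,T)=T+\varepsilon\beta(T)(1-T^2/2)\cos S$. In the strip,
\begin{gather*}
N(\phi-1)=ph+O(1/N),\\
\partial_s\phi=ph_S+O(1/N),\qquad\partial_t\phi=ph_T+O(1/N).
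\end{gather*}
Choose $\varepsilon_0\le1/2$ so small that $h_T\ge1/2$. Then $h(S,\cdot)$ has exactly one zero $T(S)$, and $|T(S)|\le\varepsilon$. So, for large $N$, $\tilde U$ is admissible and $\Gamma_{\tilde U}$ is a graph $Nt=T(Ns)+O(1/N)$. The bound for $d_{\tilde U}$ now follows from (\ref{AW}) and (\ref{AU}).

At $T=T(S)$ the equation $h=0$ gives
\[
h_T^2=(1-\varepsilon T\cos S)^2=1+2\varepsilon^2\cos^2S,\qquad h_S^2\le\varepsilon^2\sin^2S.
\]
Thus $|\nabla\phi|\le p_U\sqrt{1+2\varepsilon^2}+O(1/N)$ on $\Gamma_{\tilde U}$, which gives the bound for $p_{\tilde U}$. Finally, as $N\to\infty$,
\[
\rho_{\tilde U}=\int_0^l\frac{ds}{p(s)\sqrt{1+2\varepsilon^2\cos^2Ns}}+O(1/N)\longrightarrow\frac{\rho_U}{2\pi}\int_0^{2\pi}\frac{dS}{\sqrt{1+2\varepsilon^2\cos^2S}}.
\]
The limit is at most $(1-\varepsilon^2/4)\rho_U$, because $(1+x)^{-1/2}\le1-x/4$ on $[0,1]$.
\end{proof}

We iterate this lemma to build a field whose rescaled copies can be stacked.

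\begin{lemma}\label{block}
For every $\Theta>0$ there exist $B\in C_0^\infty(\mathbb R^n,V)$, numbers $H\ge1$ and $m,m_0>0$, and a closed interval $I\subset(0,H+2)$, such that
\begin{enumerate}
\item[(a)] $B=(H+2)e$ for $|x|\le1/2$, $B=0$ for $|x|\ge2H$, and $|AB|\le C$ with $C$ independent of $\Theta$;
\item[(b)] for every $c\ge0$, the function $B_c=|ce+B|-c$ takes values in $[0,H+2]$ and satisfies $|\{B_c\in I\}|\le m$ and $|\{B_c>\max I\}|\ge m_0$;
\item[(c)] $|I|\,m_0^{1/n'}\ge\Theta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing $\psi$, equal to $2$ on $[0,1]$ and to $0$ on $[3,\infty)$, with $\psi(2)=1$ and $\psi'(2)<0$. Then $U_0=\psi(|z|)e$ is admissible. Given $\theta>0$, choose $L>0$ with $\rho_{U_0}\exp(-L/5)\le\theta$. Apply Lemma \ref{step} a large number $J$ of times, with $\varepsilon=\sqrt{L/J}$. We take the perturbations supported in $\{1/2<\psi(|z|)<3/2\}$, with the sum of their uniform norms less than $1/4$. The successive fields satisfy
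\[
p_{U_j}\le\bar p:=p_{U_0}\exp(2L),\qquad d_{U_j}\le d_{U_0}+c_0L\varepsilon\bar p.
\]
So, if $J$ is large enough, the last field $U$ satisfies
\[
\rho_U\le\theta,\qquad\|AU\|_{L^\infty}\le\|AU_0\|_{L^\infty}+c_0(L+1)\varepsilon\bar p\le\|AU_0\|_{L^\infty}+1.
\]
Moreover $|U|\le2$, $e\cdot U\ge0$, $U=2e$ for $|z|\le1$, and $U=0$ for $|z|\ge3$. By the coarea formula there is $\delta\in(0,1/2)$ with $|\{|e\cdot U-1|\le\delta\}|\le3\theta\delta$.

If $n=2$, let $F=U$, $m=3\theta\delta$ and $m_0=\pi$. If $n\ge3$, let $F=\chi(y)U(z)$, where $\chi(y)=\min\{1,(r+1-|y|)_+\}$ and $r\ge1$. For fixed $z$ and $r<|y|<r+1$, the condition $|e\cdot F-1|\le\delta$ forces $e\cdot U(z)\ge1/2$, and so confines $|y|$ to an interval of length at most $4\delta$. We may therefore take
\[
m=C\delta(\theta r^{n-2}+r^{n-3}),\qquad m_0=\pi\gamma_{n-2}r^{n-2},
\]
and obtain in all dimensions
\[
|AF|\preceq1,\qquad|\{|e\cdot F-1|\le\delta\}|\le m,\qquad|\{e\cdot F=2\}|\ge m_0.
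\]
For $n\ge3$ we have $m/(\delta m_0^{1/n'})\preceq\theta r^{1-2/n}+r^{-2/n}$, and for $n=2$ this ratio is $O(\theta)$. Choosing first $r$ and then $\theta$, we get $\delta m_0^{1/n'}\ge\Theta m$.

Let $\tilde F$ be a mollification of $F$ such that $|\tilde F-F|\le\delta/4$, and $\tilde F=2e$ for $|x|\le1/2$. We still have $|A\tilde F|\preceq1$, $|\tilde F|\le2$ and $e\cdot\tilde F\ge0$. Choose $H\ge8/\delta$ so that $F$ and $\tilde F$ vanish for $|x|\ge H$. Fix a smooth $\psi_1$ with $0\le\psi_1\le1$, $\psi_1=1$ for $|x|\le1$ and $\psi_1=0$ for $|x|\ge2$. Set
\[
B=\tilde F+H\psi_1(x/H)e,\qquad I=[H+1-\delta/2,\,H+1+\delta/2].
\]
Then (a) and (c) hold, and $0\le e\cdot B\le B_c\le|B|\le H+2$. For $|x|\ge H$ we have $B_c\le H$. For $|x|<H$ we have
\[
0\le B_c-H-e\cdot\tilde F\le\frac{|\tilde F|^2}{2H}\le\frac\delta4,
\]
so that $|B_c-H-e\cdot F|\le\delta/2$. This gives (b).
\end{proof}

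\begin{proof}[Proof of Theorem \ref{bad}]
Sufficiency is part of Theorem \ref{main}. Conversely, assume that (\ref{PSX}) holds in $X$. Take $B$ from Lemma \ref{block}, and let $h\in X$ be nonnegative and nonincreasing on $(0,\infty)$. For $J\in\mathbb N$ and $|j|\le J$ put
\[
r_j=(4H)^{-j},\qquad c_j=h(\gamma_n(2Hr_j)^n),\qquad u(x)=\sum_{|j|\le J}c_jr_jB(x/r_j).
\]
Let $y_j=(H+2)\sum_{-J\le i<j}c_ir_i$. Since $2Hr_{j+1}=r_j/2$, on the shell $r_j/2\le|x|<2Hr_j$ we have
\[
u=y_je+c_jr_jB(x/r_j),\qquad y_j\le f\le y_{j+1},\qquad|Au|\preceq c_j\le h(\gamma_n|x|^n).
\]
Inside the smallest shell $u=y_{J+1}e$, and outside the largest one $u=0$. Hence $\|Au\|_X\preceq\|h\|_X$.

If $c_j>0$, let $\Lambda_j=y_j+c_jr_jI\subset(y_j,y_{j+1})$. Lemma \ref{block}(b), with $c=y_j/(c_jr_j)$, gives $|\{f\in\Lambda_j\}|\le mr_j^n$, and $\mu_f\ge m_0r_j^n$ on $\Lambda_j$. So, by (c),
\[
\int_{\Lambda_j}\mu_f^{1/n'}\ge\Theta c_jmr_j^n.
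\]
Let $t_j=m\sum_{i=j}^Jr_i^n$ and $t_{J+1}=0$. Let $h_J$ equal $c_j$ on $(t_{j+1},t_j]$ and $0$ beyond $t_{-J}$; this function is nonincreasing. Lemma \ref{levels}, applied to $\bigcup_{i\ge j}\Lambda_i$, shows that
\[
\int_0^t|\nabla f^\circ|^*\succeq\Theta\int_0^th_J
\]
at each point $t=t_j$. The left hand side is concave and nondecreasing. The right hand side is affine between these points and constant beyond them. So the inequality holds for all $t>0$, and
\[
\Theta\|h_J\|_X\preceq\|\nabla f^\circ\|_X\preceq\|Au\|_X\preceq\|h\|_X.
\]
Put $L=\max\{2,\gamma_n(8H^2)^n/m\}$. For $j<J$ and $t>t_{j+1}\ge mr_{j+1}^n$ we have $\gamma_n(2Hr_j)^n\le Lt$. Hence $h_J(t)\ge h(Lt)$ on $(t_J,t_{-J}]$. Letting $J\to\infty$ and using the Fatou property, we arrive at
\[
\Theta\|h(L\,\cdot)\|_X\le C\|h\|_X,
\]
where $C$ is independent of $\Theta$ and $h$, and $L$ is independent of $h$. For $\Theta=2C$ the dilation by $L$ has norm at most $1/2$ on $X$. Thus $\alpha_X>0$.
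\end{proof}

\subsection{First order operators in the plane}

When $n=2$ and $k=1$, Theorems \ref{good} and \ref{bad} cover all cases.

\begin{corollary}\label{plane}
Let $A=A_1\partial_1+A_2\partial_2$ be elliptic and canceling on $\mathbb R^2$. If $Aq=0$ has no nonzero homogeneous quadratic solution, then (\ref{PSX}) holds in every r.i.\ space. Otherwise (\ref{PSX}) holds in $X$ if and only if $\alpha_X>0$.
\end{corollary}

\begin{proof}
In the first case the linear map $D^2u(x)\mapsto\nabla(Au)(x)$ is injective. Thus $\Delta u$ is a linear function of $\nabla(Au)$. So (\ref{scalar}) holds with $a=I$ and $b$ linear in $\omega$, and Theorem \ref{good} applies.

Now let $q\ne0$ be a homogeneous quadratic solution. By Theorem \ref{bad} it suffices to show that some $e\cdot q$ is positive definite. Suppose not. The Hessians of the forms $e\cdot q$ then make up a subspace which misses the open cone of positive definite matrices. By separation, this subspace is orthogonal to a nonzero positive semidefinite matrix. After a linear change of variables, either $\partial_2^2q=0$ or $\Delta q=0$.

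If $\partial_2^2q=0$, write $q=\frac12x_1^2v_1+x_1x_2v_2$. Then $A_1v_2=0$ and $A_1v_1+A_2v_2=0$, so $q=0$ by ellipticity.

If $\Delta q=0$, write $q=\operatorname{Re}[(x_1+ix_2)^2v]$ with $v\in V\otimes\mathbb C$. Then $(A_1+iA_2)v=0$, and so $A(\xi)v=(\xi_2-i\xi_1)A_2v$. The real and imaginary parts of $A_2v$ therefore lie in $A(\xi)V$ for every $\xi\ne0$. Cancellation gives $A_2v=0$, and ellipticity gives $v=0$.

In both cases $q=0$, a contradiction.
\end{proof}

\end{document}
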